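\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\OO}{\mathcal O}
\newcommand{\FF}{\mathcal F}
\newcommand{\GG}{\mathcal G}
\newcommand{\NN}{\mathcal N}
\newcommand{\dd}{\partial}
\DeclareMathOperator{\ord}{ord}

\newtheorem*{RatConj}{Rational Conjecture}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{corollary*}{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The range of the number of equisingular moduli]{The exact range of the number of equisingular moduli of a rational surface singularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
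The number of equisingular moduli of a complex rational surface singularity is not determined by the resolution graph. For every graph we find all the values of this number: they fill an interval, whose endpoints are given by explicit finite maxima (Theorem \ref{main}). The upper endpoint is the optimal form of the topological inequality conjectured by Wahl and recently proved by Park--Shin and by Beke--Park--Shin--Stipsicz, and it can be lower than their bound by any amount. We also give a necessary and sufficient condition on the graph for Wahl's ``hard vanishing theorem'' to hold (Theorem \ref{hard}). Both bounds remain valid in characteristic $p$, outside an explicit finite set of primes (Theorem \ref{charp}).
\end{abstract}
\maketitle

\section{Introduction}

Let $(X,E)\to(V,0)$ be the minimal good resolution of a complex rational surface singularity, with weighted dual graph $\Gamma$, and let $S_X=\Theta_X(-\log E)$. The equisingular deformations of $(V,0)$ form a smooth space of dimension $h^1(S_X)$ \cite{wan}. This number can jump while $\Gamma$ stays fixed. In \cite{mu}, Wahl proposed to bound it by the second plurigenus, which depends only on $\Gamma$.

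\begin{RatConj}
One has $h^1(S_X)\leq h^1(-(K_X+E))$, and the two sides agree exactly when $(V,0)$ is weighted homogeneous.
\end{RatConj}

In \cite{wahl} he proved this for sufficiently negative graphs, by computing $h^1(S_X)$ outright. Write $d_i=-E_i^2$ and $t_i$ for the valence of $E_i$; a \emph{node} is a curve with $t_i\geq3$. Let $r$ be the number of end-curves, $E'$ the sum of the other curves, and $t_i'$ the number of neighbors of $E_i$ in $E'$. Put $\delta=1$ if $\Gamma$ is star-shaped and $\delta=0$ if not. The main result \cite[Theorem 7.9]{wahl} assumes a reduced fundamental cycle and $d_i\geq t_i+t_i'-2$, where one curve, or two suitably placed curves, may fall short by $1$. Its conclusion is
\begin{equation}\label{wahlformula}
H^1(S_X(-E'))=0,\qquad h^1(S_X)=r-4+\delta .
\end{equation}

The Rational Conjecture is now a theorem, due to Park--Shin \cite{PS} and to Beke--Park--Shin--Stipsicz \cite{BPSS}. The resulting topological bound is $h^1(-(K_X+E))-1+\delta$. It is sharp for star-shaped graphs, but for other graphs it can be far from the truth \cite[Remark 7.7]{wahl}.

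In this paper we find the best possible bound for every rational graph, and in fact every value of $h^1(S_X)$. For a cycle $Z$ supported on $E$, put
$$\chi(Z)=-Z\cdot(Z+K_X)/2,\qquad \lambda(Z)=Z\cdot(Z+3K_X)/2+Z\cdot E .$$
The second plurigenus is the maximum of $\lambda$ on effective cycles. A \emph{triple} $(A,B,R)$ consists of integral cycles $0\leq A\leq B$ and a set $R$ of nodes in the support of $M=B-A=\sum m_iE_i$. The triple is \emph{reduced} if all $m_i\leq1$. Define
\begin{gather}
c_R(M)=\sum_{i\notin R}(t_i-2)m_i+\sum_{C}\min_{i\in C}m_i+\sum_{ij\subset R}(m_i+m_j-1),\label{cost}\\
\Phi(A,B,R)=\lambda(B)-\chi(A)-c_R(M).\notag
\end{gather}
Here $C$ runs over the connected components of $\Gamma-R$, and the last sum runs over the edges with both vertices in $R$. Let $h_+(\Gamma)$ be the maximum of $\Phi$ over all triples, and $h_-(\Gamma)$ its maximum over reduced triples.

\begin{theorem*}[\ref{main}]
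Let $\Gamma$ be the graph of a rational surface singularity. The values of $h^1(S_X)$, for the singularities with graph $\Gamma$, are exactly the integers
$$h_-(\Gamma),\ \ h_-(\Gamma)+1,\ \ \dots,\ \ h_+(\Gamma).$$
If $D$ is any cycle with $D\cdot E_i\leq\min\{2-t_i,0\}$ for all $i$, then both maxima are attained by triples with $B\leq D$.
\end{theorem*}

Thus $h_\pm(\Gamma)$ are found by a finite computation on the graph. The triple $(E',E',\emptyset)$ gives the number $r-4$ of \eqref{wahlformula}. Example \ref{rooted} evaluates both endpoints in closed form for a family of graphs. There, given any $0\leq n<N$, one finds a graph for which $h^1(-(K_X+E))-h^1(S_X)$ takes exactly the values $n,\dots,N-1$. With \cite{dej} one also obtains the following.

\begin{corollary*}[\ref{T1}]
For a fixed rational graph, the dimensions of the Artin components fill an interval of $h_+(\Gamma)-h_-(\Gamma)+1$ integers. If the fundamental cycle is reduced, so do the dimensions of $T^1_V$.
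\end{corollary*}

The same method replaces the hypotheses of Wahl's theorem by a condition which is necessary as well as sufficient.

\begin{theorem*}[\ref{hard}]
Let $\Gamma$ be a rational graph with a node. If $H^1(S_X(-E'))=0$ for one singularity with graph $\Gamma$, then \eqref{wahlformula} holds for all of them. This happens if and only if $\Phi(A,B,R)\leq r-4$ for every reduced triple with $A\geq E'$.
\end{theorem*}

The starting point is that $h^1(S_X)$ is the largest value of $-\chi(Q)$, for $Q$ a quotient of $S_X$ supported on $E$. Such a quotient has two elementary divisors along each curve, which give $A$ and $B$. Where they differ, $Q$ determines a foliation to finite order along the curve, and $R$ records the nodes transverse to this foliation. The three sums in \eqref{cost} come from the invariant curves, from a singular point forced by the residue theorem on each $C$, and from the crossings of two transverse curves.

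\begin{remark*}
Several ideas used here come from earlier work. Passing to the subsheaf generated by global sections is standard for rational singularities \cite{AV}, \cite{Es}. The residue formula is that of Camacho--Sad \cite{CS}, and its combination with negative definiteness on a tree is Camacho's \cite{Ca}. Foliations with prescribed residues were built by plumbing by Lins Neto \cite{LN}; logarithmic connections also underlie \cite{BPSS}. For plane curves, Genzmer used foliations to compute the generic number of moduli \cite{G1}, \cite{G2}, of which $h_-$ is an analogue, and Genzmer--Hernandes studied the minimal Saito number in a topological class \cite{GH}. For the geometric genus, Nagy--N\'emethi found the generic value \cite{NN}, and Nagy showed that the values form an interval when the link is a rational homology sphere \cite{Na}. The rational graphs with $h_+=0$ are the taut ones, listed by Laufer \cite{La}; see \cite{PT} for a recent proof, in which cycles $Y$ with $\chi(S_X\otimes\OO_Y)<0$ occur as obstructions.
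\end{remark*}

The paper is arranged as follows. Section 2 computes the Euler characteristic of a quotient of $S_X$, and Section 3 deduces the upper bound. Section 4 constructs quotients with $-\chi=\Phi$. In Section 5 we lower $h^1(S_X)$ by exactly one through a regluing, and prove the main theorem. Section 6 treats $H^1(S_X(-E'))$. Section 7 compares $h_\pm$ with the plurigenus and contains the examples. Section 8 extends the two inequalities to characteristic $p$; there we do not prove that they are sharp.

\section{Quotients of $S$ supported on $E$}

Until Section 8 the ground field is $\C$. We regard $X$ as a germ along $E$, so that $H^2$ of every coherent sheaf vanishes. Write $S=S_X$, $K=K_X$ and $L=\wedge^2S=-(K+E)$. The graph is a tree of smooth rational curves, and
$$K\cdot E_i=d_i-2\geq0,\qquad L\cdot E_i=2-t_i .$$
By \cite{Ar}, rationality means that $\chi(Z)\geq1$ for all $Z>0$. So every singularity with graph $\Gamma$ is rational; moreover the fundamental cycle of any connected subgraph has $\chi=1$. For $Z\geq0$, Riemann--Roch gives
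$$\chi(\OO_Z)=\chi(Z),\quad \chi(L\otimes\OO_Z)=-\lambda(Z),\quad \chi(S\otimes\OO_Z)=\chi(Z)-\lambda(Z).$$
A coherent sheaf supported on $E$ may be viewed as a sheaf on a projective scheme $nE$. We call it \emph{pure} if it has no nonzero subsheaf of finite length.

\begin{lemma}\label{gen}
Let $\GG$ be coherent on $X$, and let $\GG^\circ$ be the subsheaf generated by its global sections. Then $H^1(\GG^\circ)=0$, the quotient $\GG/\GG^\circ$ is supported on $E$ and pure, and $h^1(\GG)=-\chi(\GG/\GG^\circ)$. Every quotient $Q$ of $\GG$ supported on $E$ satisfies $-\chi(Q)\leq h^1(\GG)$.
\end{lemma}

\begin{proof}
The sheaf $\GG^\circ$ equals $\GG$ off $E$. It is a quotient of some $\OO_X^n$, so $H^1(\GG^\circ)=0$. Since $H^0(\GG^\circ)=H^0(\GG)$, we get $H^0(\GG/\GG^\circ)=0$, which implies purity, and $H^1(\GG/\GG^\circ)=H^1(\GG)$. Finally, $-\chi(Q)\leq h^1(Q)\leq h^1(\GG)$.
\end{proof}

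In particular $h^1(L)=\max_{Z\geq0}\lambda(Z)$; compare \cite[Section 4]{mu}.

Now let $Q=S/\FF$ be pure. At the generic point of $E_i$, with local equation $y$, it is isomorphic to $\OO/y^{a_i}\oplus\OO/y^{b_i}$ with $a_i\leq b_i$. Put $A=\sum a_iE_i$, $B=\sum b_iE_i$ and $M=B-A$, and call $(A,B)$ the \emph{type} of $Q$. As $Q$ and $S\otimes\OO_A$ are pure,
$$S(-B)\subset\FF\subset S(-A).$$
The sheaf $Q'=S(-A)/\FF$ is pure, and generically along $E_i$ it is cyclic of length $m_i$.

For $m_i>0$, let $Q_i=S(-A)/\FF_i$ be the largest pure quotient of $Q'$ supported on $E_i$. For $0\leq k\leq m_i$, let $Q_i^k\subset Q_i$ be the subsheaf killed by $y^{m_i-k}$. Then $Q_i^0=Q_i$, and for $k<m_i$ the quotient $N_{i,k}=Q_i^k/Q_i^{k+1}$ is a line bundle on $E_i$, because multiplication by $y^{m_i-k-1}$ embeds it locally in $Q_i$. Multiplication by the ideal of $E_i$ gives injections $N_{i,k-1}(-E_i)\to N_{i,k}$. Hence
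$$N_{i,k}=N_{i,0}(-kE_i)(D_{i,k}),\qquad 0=D_{i,0}\leq D_{i,1}\leq\cdots,$$
for effective divisors $D_{i,k}$ on $E_i$. With $N_i=N_{i,0}(A)$ we have a surjection
$$\phi_i:S\otimes\OO_{E_i}\to N_i .$$
Recall the exact sequence
$$0\to\OO_{E_i}\to S\otimes\OO_{E_i}\to\Theta_{E_i}(-t_i)\to0,$$
whose first map sends $1$ to $y\dd_y$. Call $E_i$ \emph{radial} if $\phi_i(y\dd_y)$ is identically zero. In that case $\deg N_i=2-t_i$. Otherwise $N_i$ has a nonzero section, so $\deg N_i\geq0$. An edge $ij$ with $m_i,m_j>0$ is \emph{matched} if $\phi_i$ and $\phi_j$ have the same kernel in the fibre of $S$ at $P_{ij}=E_i\cap E_j$. An edge joining two radial curves is never matched.

For a point $P\in E$, let $e_P$ be the sum of $\ord_PD_{i,k}$ over all $k$ and all curves $E_i$ through $P$ with $m_i>0$. If $P=P_{ij}$ and $m_i,m_j>0$, add to this $m_im_j-\ell_P$, where $\ell_P$ is the length of $S(-A)/(\FF_i+\FF_j)$ at $P$. The number $e_P$ depends only on the stalk of $\FF$ at $P$.

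\begin{proposition}\label{euler}
For a pure quotient $Q$ of type $(A,B)$,
$$-\chi(Q)=\lambda(B)-\chi(A)-\sum_{m_i>0}m_i(\deg N_i+t_i-2)-\sum_Pe_P .$$
\end{proposition}

\begin{proof}
By purity, $Q'\to\bigoplus Q_i$ is injective. Its cokernel is supported at the double points, where it has length $\ell_P$. The filtration of $Q_i$ gives
$$\chi(Q_i)=\chi(L(-A)\otimes\OO_{m_iE_i})+m_i(\deg N_i+t_i-2)+\sum_k\deg D_{i,k}.$$
Also $\chi(L(-A)\otimes\OO_M)=\sum_i\chi(L(-A)\otimes\OO_{m_iE_i})-\sum_{ij}m_im_j$, the last sum being over edges. Therefore
$$\chi(Q')=\chi(L(-A)\otimes\OO_M)+\sum m_i(\deg N_i+t_i-2)+\sum e_P .$$
It remains to use $\chi(Q)=\chi(S\otimes\OO_A)+\chi(Q')$ and
\begin{equation}\label{RR}
\chi(S\otimes\OO_A)+\chi(L(-A)\otimes\OO_M)=\chi(A)-\lambda(B).
\end{equation}
\end{proof}

\begin{lemma}\label{cross}
One has $e_P\geq0$ for all $P$. If the edge $ij$ is not matched, then $e_{P_{ij}}\geq m_i+m_j-1$.
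\end{lemma}

\begin{proof}
We need only consider $P=P_{ij}$ with $m_i,m_j>0$. Work with stalks at $P$, and let $E_i=\{y=0\}$, $E_j=\{x=0\}$. The module $Q_i/x^{m_j}Q_i$ has length $m_im_j$. Let $J$ be the image of $\FF_j$ in it. Since $x^{m_j}S(-A)\subset\FF_j$, the length of $J$ is $m_im_j-\ell_P$. Thus $e_P\geq0$.

Suppose the edge is not matched. Let $\mu\leq m_i$ be the largest integer such that $P\notin D_{i,k}$ for all $k<\mu$, and define $\nu\leq m_j$ in the same way for $E_j$. Then $\mu,\nu\geq1$, and
$$\bar Q_i=Q_i/Q_i^{\mu}\cong\OO/y^\mu,\qquad \bar Q_j=Q_j/Q_j^{\nu}\cong\OO/x^\nu .$$
By Nakayama's lemma, $S(-A)\to\bar Q_i\oplus\bar Q_j$ is onto. So the kernel $\FF'$ of $S(-A)\to\bar Q_j$ maps onto $\bar Q_i$. Moreover $x^{m_j-\nu}\FF'\subset\FF_j$. Hence the image of $J$ in $\bar Q_i/x^{m_j}\bar Q_i$ contains $x^{m_j-\nu}\bar Q_i/x^{m_j}\bar Q_i$, which has length $\mu\nu$. It follows that
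$$e_P\geq(m_i-\mu)+(m_j-\nu)+\mu\nu\geq m_i+m_j-1 .\qedhere$$
\end{proof}

A \emph{connection} along $E_i$ is a meromorphic map $\phi:S\otimes\OO_{E_i}\to\OO_{E_i}$ with $\phi(y\dd_y)=1$. Locally $\phi=dy/y+f(x)dx$. By its poles and residues we mean those of $f(x)dx$. They do not depend on the equation $y$, since a new equation changes $f(x)dx$ by a holomorphic form. The following is the Camacho--Sad formula in the form we need.

\begin{lemma}\label{res}
The residues of a connection along $E_i$ have sum $d_i$. Conversely, given finitely many points of $E_i$ and numbers with sum $d_i$, there is a connection with at most simple poles at these points, with these residues, and with no other poles.
\end{lemma}

\begin{proof}
A rational section $g(x)y$ of the conormal bundle defines the connection $dy/y+dg/g$. It has simple poles, and its residues add up to the degree $d_i$ of that bundle. All other connections are obtained by adding a rational $1$-form on $E_i\cong\mathbb P^1$.
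\end{proof}

If $E_i$ is not radial and $\deg N_i=0$, then $\phi_i$ is a connection whose poles are simple and lie at the points $P_{ij}$. Its value at $P_{ij}$ is $dy/y+\rho_{ij}\,dx/x$, where $\rho_{ij}$ is the residue. If $E_j$ is radial, the edge $ij$ is matched exactly when $\rho_{ij}=0$. If $\phi_j$ is a connection of the same kind as $\phi_i$, it is matched exactly when $\rho_{ij}\rho_{ji}=1$.

\section{The upper bound}

Formula \eqref{cost} makes sense for any set $R$ of vertices in the support of $M$. Nothing is gained by allowing vertices other than nodes.

\begin{lemma}\label{nodes}
If $i\in R$ and $t_i\leq2$, then $c_{R-\{i\}}(M)\leq c_R(M)$.
\end{lemma}

\begin{proof}
Let $C$ be the component of $\Gamma-(R-\{i\})$ containing $i$. Removing $i$ from $R$ adds $(t_i-2)m_i+\min_Cm$ to \eqref{cost}, and deletes one term for each neighbor $j$ of $i$. That term is $m_i+m_j-1$ if $j\in R$, and otherwise it is the minimum of $m$ on a subset of $C$. In both cases it is at least $\min_Cm$. This settles the case $t_i=2$. For $t_i\leq1$ the added quantity is itself $\leq0$.
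\end{proof}

\begin{proposition}\label{upper}
Let $Q$ be a pure quotient of $S$ of type $(A,B)$, and let $R$ be the set of its radial nodes. Then $-\chi(Q)\leq\Phi(A,B,R)$.
\end{proposition}

\begin{proof}
Let $R_0$ be the set of all radial curves. By Proposition \ref{euler} and Lemma \ref{nodes}, it suffices to prove
$$\sum_{i\notin R_0,\ m_i>0}m_i\deg N_i+\sum_Pe_P\ \geq\ \sum_C\min_Cm+\sum_{ij\subset R_0}(m_i+m_j-1),$$
where $C$ runs over the components of $\Gamma-R_0$. All terms on the left are nonnegative. By Lemma \ref{cross}, the points $P_{ij}$ with $i,j\in R_0$ account for the last sum.

Let $C$ be a component with $\min_Cm>0$. We claim that either $\deg N_i>0$ for some $i\in C$, or some edge with a vertex in $C$ is not matched. Either event supplies a term on the left which is at least $\min_Cm$. Different components use different terms, so the claim finishes the proof.

If the claim fails, each $\phi_i$ with $i\in C$ is a connection with poles only at the $P_{ij}$. Its residues satisfy $\rho_{ij}=0$ for $j\notin C$, and $\rho_{ij}\rho_{ji}=1$ for $j\in C$. As $C$ is a tree, there are nonzero numbers $n_i$, $i\in C$, with $\rho_{ij}=n_j/n_i$. Lemma \ref{res} now says that $\sum_{j\in C}n_jE_j$ has intersection zero with every curve of $C$. This is impossible, because the intersection matrix of $C$ is nonsingular.
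\end{proof}

We shall twice need to shrink $M$. Let $(A,B,R)$ be a triple, and let $Y=\sum y_iE_i$ satisfy $0\leq Y\leq M$ and $y_i=0$ for $i\in R$. Then
\begin{multline}\label{moves}
\Phi(A+Y,B,R)+\Phi(A,B-Y,R)-2\Phi(A,B,R)\\
=Y\cdot(K+E-M+Y)+2\sum_C\Big(\min_Cm-\min_C(m-y)\Big).
\end{multline}
Indeed, the terms in $\chi$ and $\lambda$ contribute $-Y\cdot(K+E+M-Y)$. The first sum in \eqref{cost} contributes $2Y\cdot(K+E)$, since $(K+E)\cdot E_i=t_i-2$.

\begin{lemma}\label{reduce}
Let $(A,B,R)$ be a triple with $m_i=1$ for all $i\in R$. Then there is a reduced triple $(A',B',R)$ with $A\leq A'\leq B'\leq B$ and $\Phi(A',B',R)\geq\Phi(A,B,R)$.
\end{lemma}

\begin{proof}
Take $Y=M-M_{\mathrm{red}}$ in \eqref{moves}. The right side is at least $Y\cdot K+Y\cdot(E-M_{\mathrm{red}})$. This is nonnegative, because $K$ is nef and $Y$ has no component in common with $E-M_{\mathrm{red}}$. So one of the reduced triples $(A+Y,B,R)$ and $(A,B-Y,R)$ will do.
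\end{proof}

\section{Quotients attaining the bound}

Fix a triple $(A,B,R)$. In each component $C$ of $\Gamma-R$ choose a vertex $o(C)$ at which $m$ is minimal. Let $\sum_{i\in C}n_iE_i$ be the rational cycle which has intersection $-1$ with $E_{o(C)}$, and $0$ with the other curves of $C$. All these $n_i$ are positive, since $C$ is connected and negative definite. Put $n_j=0$ for $j\in R$.

For $i\notin R$, Lemma \ref{res} provides a connection $\phi_i$ with simple poles as follows. The residue at $P_{ij}$ is $n_j/n_i$. If $i=o(C)$, there is one further pole, of residue $1/n_i$, at a smooth point $P_C$ of $E$. Thus $\phi_i$ maps $S\otimes\OO_{E_i}$ onto a line bundle $N_i$, of degree $1$ if $i=o(C)$ and of degree $0$ otherwise. For $i\in R$, let $\phi_i$ be the projection onto $N_i=\Theta_{E_i}(-t_i)$. The kernels of $\phi_i$ and $\phi_j$ agree at $P_{ij}$, except when $i,j\in R$.

\begin{proposition}\label{lower}
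If $(A,B,R)$ is reduced, then on every $X$ with graph $\Gamma$ there is a subsheaf $\FF\subset S(-A)$ with $-\chi(S/\FF)=\Phi(A,B,R)$.
\end{proposition}

\begin{proof}
Let $\FF$ be the kernel of $S(-A)\to\bigoplus_{m_i=1}N_i(-A)$. Then $S/\FF$ is pure of type $(A,B)$, and all $D_{i,k}$ are zero. One has $\ell_P=1$ at a matched edge and $\ell_P=0$ at the others. So $e_P=1=m_i+m_j-1$ at the edges $ij\subset R$, and $e_P=0$ elsewhere. Apply Proposition \ref{euler}.
\end{proof}

When $M$ is not reduced, the $\phi_i$ must be extended to higher order. We arrange this by choosing $X$ so that they come from a foliation.

\begin{proposition}\label{plumb}
For every triple $(A,B,R)$ there is a singularity with graph $\Gamma$ and $h^1(S_X)\geq\Phi(A,B,R)$.
\end{proposition}

\begin{proof}
Let $X_i$ be a neighborhood of the zero section $E_i$ in the line bundle of degree $-d_i$ on $\mathbb P^1$, and mark distinct points $P_{ij}$ on $E_i$. We use local coordinates $x_i$ on the base and $y_i$ linear on the fibres. For $i\in R$, foliate $X_i$ by the fibres, that is, by $dx_i=0$. For $i\notin R$, take a connection with the residues listed above. Its local expressions $dy_i/y_i+f(x_i)dx_i$ define a meromorphic $1$-form $\omega_i$ on $X_i$; foliate $X_i$ by $\omega_i=0$. Center $x_i$ at $P_{ij}$. After multiplying $y_i$ by a unit in $x_i$, we have near this point
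$$n_i\omega_i=n_i\,dy_i/y_i+n_j\,dx_i/x_i .$$

Plumb $X_i$ to $X_j$ at $P_{ij}$ by
$$(x_j,y_j)=\begin{cases}(-x_i,\ x_i+y_i)&\text{if }i,j\in R,\\ (y_i,\ x_i)&\text{otherwise.}\end{cases}$$
Each identification makes $E_i$ and $E_j$ meet transversally and preserves the foliations. After shrinking the $X_i$, we obtain a foliated surface $X$ containing a curve $E$ with graph $\Gamma$. By \cite{Gr}, $E$ contracts to a normal singularity.

The foliation defines an invertible subsheaf $\NN^{-1}\subset\Omega^1_X(\log E)$. Along a curve $E_i$ with $i\notin R$, it is generated by $\omega_i$, except that at $P_C$ the generator is $x_i\omega_i$. Along a curve with $i\in R$, it is generated by $dx_i$, except that at $P_{ij}$ with $j\notin R$ the generator is $dx_i/x_i$. Hence
$$\NN\cdot E_i=\begin{cases}\deg N_i&\text{if }i\notin R,\\ 2-t_i+\#\{\text{neighbors of $i$ in }R\}&\text{if }i\in R.\end{cases}$$
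The dual map $S\to\NN$ is onto, except at the points $P_{ij}$ with $i,j\in R$. At such a point
$$dx_i=y_j\,\frac{dy_j}{y_j}-y_i\,\frac{dy_i}{y_i},$$
so the cokernel has length one. Let $s$ be the number of these points, and let $\FF$ be the kernel of $S(-A)\to\NN(-A)\otimes\OO_M$. Then
\begin{align*}
\chi(S(-A)/\FF)&=\chi(L(-A)\otimes\OO_M)+M\cdot(\NN-L)-s\\
&=\chi(L(-A)\otimes\OO_M)+c_R(M).
\end{align*}
By \eqref{RR}, $-\chi(S/\FF)=\Phi(A,B,R)$. Now apply Lemma \ref{gen}.
\end{proof}

\section{Removing one modulus}

For cycles $0\leq A\leq B$, put
$$w(A,B)=h^1\big(S(-A)/S(-B)\big)-\chi(S\otimes\OO_A).$$
By Lemma \ref{gen}, this is the maximum of $-\chi(S/\FF)$ over all $\FF$ with $S(-B)\subset\FF\subset S(-A)$. So $w(A,B)\leq h^1(S)$, and $w(A',B')\leq w(A,B)$ whenever $A\leq A'\leq B'\leq B$. Call $(A,B)$ \emph{critical} if this last inequality is strict for every such $(A',B')\neq(A,B)$.

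Let $(A,B)$ be critical. Put $G=S(-A)/S(-B)$, and let $\FF\subset S(-A)$ be the preimage of $G^\circ$. Then $Q=S/\FF$ is pure, being an extension of $S\otimes\OO_A$ by $G/G^\circ$, and $-\chi(Q)=w(A,B)$. By criticality, the type of $Q$ is $(A,B)$. We call $Q$ the quotient \emph{attached} to the pair.

A section of a sheaf over a punctured disc in $E$ determines a class in $H^1$, by the Mayer--Vietoris sequence. Note also that the Lie bracket satisfies
\begin{equation}\label{bracket}
[S(-Z),S(-Z')]\subset S(-Z-Z')
\end{equation}
for all cycles $Z,Z'\geq0$. In particular $S$ acts on $G$.

\begin{lemma}\label{key}
Let $(A,B)$ be critical. Suppose $E_i$ is radial for the attached quotient, with $m=m_i\geq2$, and write $a=a_i$, $b=b_i$. Then there are a smooth point $P$ of $E$ on $E_i$, coordinates $x,y$ centered at $P$ with $E=\{y=0\}$, and a section $\tau\in H^0(G)$, such that:
\begin{enumerate}
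\item near $P$, one has $\FF=y^a\{\xi\in S: dx(\xi)\in(y^m)\}$;
\item for $\eta=x^{-1}y^{m-1}\dd_x$, the class of $[\eta,\tau]$ in $H^1(G)$ is not zero.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $P\in E_i$ be any smooth point of $E$ outside $D_{i,m-1}$. Near $P$ we have $Q'\cong\OO/y^m$. So $\FF=y^a\{\xi\in S:\theta(\xi)\in(y^m)\}$ for a section $\theta$ of $\Omega^1_X(\log E)$ which does not vanish at $P$. Since $E_i$ is radial, $\theta$ is a holomorphic $1$-form, and its pullback to $E_i$ does not vanish at $P$. Thus $\theta$ is a unit times $dx$ for a suitable coordinate $x$. This gives (1) at all but finitely many points of $E_i$. At each such point, $G^\circ$ is generated by $y^a\cdot y\dd_y$.

Consider the rank two bundle $\mathcal K=S(-B+E_i)/S(-B)$ on $E_i$, which is a subsheaf of $G$. Since $w(A,B-E_i)<w(A,B)$, the map $H^1(\mathcal K)\to H^1(G)$ is not zero. Now $H^1(\mathcal K(P_1+\dots+P_n))=0$ for $n$ large. So $H^1(\mathcal K)$ is spanned by the classes of local sections with a simple pole at one of the points where (1) holds. For some such $P$, therefore, one of
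$$x^{-1}y^{b-1}\dd_x,\qquad x^{-1}y^{b-1}\cdot y\dd_y$$
has nonzero class in $H^1(G)$. The second is a section of $G^\circ$ on the punctured disc, and $H^1(G^\circ)=0$. So the first has nonzero class; call this class $\sigma$.

As $G^\circ$ is globally generated, it has a section $\tau$ which near $P$ equals $\alpha\,y^a\cdot y\dd_y$, with $\alpha(P)\neq0$. Then
$$[\eta,\tau]=\eta(\alpha)\,y^a\cdot y\dd_y-(m-1)\,\alpha\,x^{-1}y^{b-1}\dd_x .$$
The first term is a section of $G^\circ$. So the class of $[\eta,\tau]$ is $-(m-1)\alpha(P)\sigma\neq0$.
\end{proof}

\begin{lemma}\label{reglue}
In the situation of Lemma \ref{key}, there is a one-parameter deformation $X_\epsilon$ of $X$, with constant graph, such that for all small $\epsilon\neq0$
$$w_\epsilon(A,B)<w(A,B)\qquad\text{and}\qquad h^1(S_{X_\epsilon})\geq w(A,B)-1 .$$
Here $w_\epsilon$ denotes $w$ computed on $X_\epsilon$.
\end{lemma}

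\begin{proof}
Cover $E$ by a small disc $U_1$ around $P$ and the complement $U_0$ of a smaller closed disc. Rename the coordinates on the germ of $X$ along $U_1$ as $u,y$. Glue this germ to the germ along $U_0$, over the annulus, by
$$u=x+\epsilon\,x^{-1}y^{m-1},\qquad y=y .$$
Since $m\geq2$, neither $E$ nor the normal bundle of $E_i$ changes. This defines $X_\epsilon$.

The sheaves $G_\epsilon=S_{X_\epsilon}(-A)/S_{X_\epsilon}(-B)$ form a flat family with proper support. So $h^1(G_\epsilon)$ has a constant value, at most $h^1(G)$, for small $\epsilon\neq0$. Suppose this value is $h^1(G)$. Then $h^0(G_\epsilon)$ is constant as well, and by Grauert's base change theorem $\tau$ extends to a section of the family. Differentiating the gluing condition for that section at $\epsilon=0$ expresses $[\eta,\tau]$ as a difference of sections of $G$ over $U_0$ and $U_1$. This contradicts Lemma \ref{key}, and proves the first inequality.

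For the second, note that $2m-2\geq m$. Modulo $y^m$ we therefore have $x\equiv u-\epsilon y^{m-1}/u$ over the annulus, and
$$u\Big(1-\frac{\epsilon y^{m-1}}{u^2}\Big)\,dx\ \equiv\ \theta_\epsilon:=u\,du-\epsilon(m-1)y^{m-1}\frac{dy}{y}$$
as logarithmic forms. So $\FF|_{U_0}$ extends to a subsheaf $\FF_\epsilon\subset S_{X_\epsilon}$, given along $U_1$ by $y^a\{\xi:\theta_\epsilon(\xi)\in(y^m)\}$. For $\epsilon\neq0$, along $U_1$,
$$S_{X_\epsilon}(-A)/\FF_\epsilon\cong(u,y^{m-1})/(y^m).$$
The quotient $Q_\epsilon=S_{X_\epsilon}/\FF_\epsilon$ is thus pure of type $(A,B)$, and $E_i$ is still radial. The divisor $D_{i,m-1}$ gains the point $u=0$ with multiplicity one. No other term in Proposition \ref{euler} changes. Hence $-\chi(Q_\epsilon)=w(A,B)-1$, and Lemma \ref{gen} applies.
\end{proof}

\begin{theorem}\label{main}
Let $\Gamma$ be the graph of a rational surface singularity. The values of $h^1(S_X)$, for the singularities with graph $\Gamma$, are exactly the integers $h$ with
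$$h_-(\Gamma)\leq h\leq h_+(\Gamma).$$
If $D$ is any cycle with $D\cdot E_i\leq\min\{2-t_i,0\}$ for all $i$, then both maxima are attained by triples with $B\leq D$.
\end{theorem}

\begin{proof}
Let $h'_\pm$ be the maxima defining $h_\pm$, restricted to triples with $B\leq D$. By \cite[Proposition 3.7(1)]{wahl}, $H^1(S_X(-D))=0$ for every $X$ with graph $\Gamma$. So $h^1(S_X)=w(0,D)$. Call a pair $0\leq A\leq B\leq D$ \emph{tight} for $X$ if $w(A,B)=h^1(S_X)$. A tight pair with no other tight pair between its two cycles is critical.

Applying Proposition \ref{upper} to the quotient attached to a critical tight pair gives $h^1(S_X)\leq h'_+$. By Proposition \ref{plumb}, it follows that $h_+=h_+'$ and that this value occurs. By Proposition \ref{lower}, $h^1(S_X)\geq h_-\geq h'_-$ for all $X$. It is now enough to show that if a value $h>h'_-$ occurs, then so does $h-1$. This will also give $h_-=h_-'$.

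Among all $X$ with $h^1(S_X)=h$, choose one with the fewest tight pairs. Let $(A,B)$ be a critical tight pair. If every radial node of the attached quotient had $m_i=1$, Proposition \ref{upper} and Lemma \ref{reduce} would give $h\leq h'_-$. So some radial node has $m_i\geq2$, and Lemma \ref{reglue} provides a family $X_\epsilon$. Take $\epsilon\neq0$ small. By semicontinuity, $w_\epsilon\leq w$ on each of the finitely many pairs below $D$. In particular
$$h-1\leq h^1(S_{X_\epsilon})=w_\epsilon(0,D)\leq h .$$
If $h^1(S_{X_\epsilon})=h$, then every pair tight for $X_\epsilon$ is tight for $X$, while $(A,B)$ is no longer tight. This contradicts the choice of $X$. Hence $h^1(S_{X_\epsilon})=h-1$.
\end{proof}

\begin{corollary}\label{T1}
For a fixed rational graph, the dimensions of the Artin components fill an interval of $h_+(\Gamma)-h_-(\Gamma)+1$ integers. If the fundamental cycle is reduced, so do the dimensions of $T^1_V$.
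\end{corollary}

\begin{proof}
The Artin component has dimension $h^1(\Theta_X)=h^1(S)+\sum(d_i-1)$. For a reduced fundamental cycle, de Jong and van Straten \cite{dej} prove that $\dim T^1_V-h^1(\Theta_X)=\sum(\mathrm{mult}-3)$. The sum runs over the points of multiplicity at least $4$ that appear in the resolution of $V$ by blowing up points, and it depends only on $\Gamma$.
\end{proof}

\section{The vanishing of $H^1(S(-E'))$}

Suppose $\Gamma$ has a node. Then $\chi(E')=1$ and $\lambda(E')=r-3$, so $-\chi(S\otimes\OO_{E'})=r-4$. By \cite[Proposition 2.6]{wahl}, $h^1(S\otimes\OO_{E'})=r-4+\delta$.

\begin{theorem}\label{hard}
For a rational graph $\Gamma$ with a node, the following are equivalent.
\begin{enumerate}
\item $H^1(S_X(-E'))=0$ for some singularity with graph $\Gamma$.
\item $H^1(S_X(-E'))=0$ for every singularity with graph $\Gamma$.
\item $\Phi(A,B,R)\leq r-4$ for every reduced triple with $A\geq E'$.
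\end{enumerate}
When they hold, $h^1(S_X)=r-4+\delta$.
\end{theorem}

\begin{proof}
Clearly (2) implies (1) and the last assertion. Assume (1), and take a triple as in (3). With $\FF$ as in Proposition \ref{lower},
$$\Phi(A,B,R)-(r-4)=-\chi(S(-E')/\FF)\leq h^1(S(-E'))=0 .$$
So (1) implies (3).

Now suppose $H^1(S(-E'))\neq0$ on some $X$. By Lemma \ref{gen} there is a cycle $B\geq E'$ with $H^1(S(-E')/S(-B))\neq0$; choose $B$ minimal. Then $w(E',B)>r-4$, and $w(E',B')=r-4$ for $E'\leq B'<B$. Choose $A$ maximal with $E'\leq A\leq B$ and $w(A,B)=w(E',B)$. The pair $(A,B)$ is critical.

Suppose a radial node $E_i$ of the attached quotient has $m_i\geq2$, and take $\eta$ and $\tau$ from Lemma \ref{key}. Since $A\geq E_i$, formula \eqref{bracket} shows that $\xi\mapsto[\xi,\tau]$ defines a $\C$-linear map of sheaves
$$S(-E')/S(-B+E_i)\to G .$$
The source has $H^1=0$, by the minimality of $B$. As $m_i\geq2$, the field $\eta$ gives a section of the source on the punctured disc. So the class of $[\eta,\tau]$ vanishes, a contradiction.

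Thus all radial nodes have $m_i=1$. Proposition \ref{upper} and Lemma \ref{reduce} give a reduced triple $(A',B',R)$ with $A'\geq E'$ and $\Phi(A',B',R)>r-4$. So (3) implies (2).
\end{proof}

If $\Gamma$ is not star-shaped, then $h^1(S)=r-4+h^1(S(-E'))$ by \cite[Proposition 2.9]{wahl}. In that case the three conditions are also equivalent to $h_-(\Gamma)=r-4$, and to $h_+(\Gamma)=r-4$.

\section{Comparison with the second plurigenus}

End-curves contribute negatively to \eqref{cost}, so it is not evident that $h_+\leq h^1(L)$. To see this, we split $c_R(M)$ into levels. For $s\geq1$ let $\Gamma_s$ be the subgraph on which $m_i\geq s$, and put
$$c_s=\sum_H\Big(\gamma_H+\sum_{i\in H}(t_i-2)\Big)+\#\{\text{edges of $\Gamma_s$ with both vertices in }R\}.$$
Here $H$ runs over the components of $\Gamma_s-R$. We set $\gamma_H=1$ if $H$ is a whole component of $\Gamma-R$, and $\gamma_H=0$ otherwise. Then $c_R(M)\geq\sum_sc_s$.

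\begin{lemma}\label{normal}
For every triple $(A,B,R)$ there is a triple $(A',B',R)$ with $A\leq A'\leq B'\leq B$ and $\Phi(A',B',R)\geq\Phi(A,B,R)$, for which all $c_s\geq0$.
\end{lemma}

\begin{proof}
Among the triples $(A',B',R)$ satisfying the first two conditions, take one with $M=B'-A'$ minimal. Let $i\notin R$ and $m_i>0$. Adding $E_i$ to $A'$, or subtracting it from $B'$, lowers $\Phi$ by at least $1$. So \eqref{moves} with $Y=E_i$ gives
\begin{equation}\label{sub}
(M-E)\cdot E_i\geq0,
\end{equation}
and the inequality is strict if $m$ attains at $i$ its minimum on the component of $\Gamma-R$ containing $i$.

If $k$ edges leave $H$, then $\sum_{i\in H}(t_i-2)=k-2$. So the term of $H$ in $c_s$ can be negative only if $k=0$, or if $k=1$ and $\gamma_H=0$. If $k=0$, then $H=\Gamma$. By \eqref{sub}, the cycle $M-E$ is then effective, nef and nonzero, which is impossible.

In the other case, $H$ has a single neighbor $E_j$, and $m_j\leq s-1$. Let $F$ be the fundamental cycle of $H$. From $1\leq\chi(F+E_j)=2-F\cdot E_j$ we get $F\cdot E_j=1$. Also $F\cdot E_i\leq0$ for all $i\in H$, with strict inequality at least once. By \eqref{sub},
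$$0\leq(M-E)\cdot F=\sum_{i\in H}(m_i-1)E_i\cdot F+(m_j-1)\leq-(s-1)+(s-2),$$
again a contradiction.
\end{proof}

For such a triple, $h^1(L)-\Phi$ is the sum of the three nonnegative numbers $h^1(L)-\lambda(B')$, $\chi(A')$ and $c_R(M)$. This recovers the inequality of \cite{PS} and \cite{BPSS}.

\begin{corollary}\label{ratconj}
One has $h_+(\Gamma)\leq h^1(L)$. If $(V,0)$ is not weighted homogeneous, then $h^1(S)<h^1(L)$.
\end{corollary}

\begin{proof}
The first statement is now clear. For the second, $\Gamma$ has a node $E_0$, since $(V,0)$ is not a cyclic quotient. By \cite[Proposition 2.2]{wahl}, the map from $H^0(S)$ to the one-dimensional space $H^0(S\otimes\OO_{E_0})$ is zero. So $S/S^\circ$ has type $(A,B)$ with $A\geq E_0$. Apply Proposition \ref{upper} and Lemma \ref{normal}, and note that $\chi(A')\geq1$.
\end{proof}

The next result makes the endpoints explicit in many cases.

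\begin{proposition}\label{explicit}
Suppose $d_i\geq t_i$ for all $i$. Let $Z=\sum z_iE_i\geq0$ be a cycle containing no end-curve, with
$$0\leq(L-Z)\cdot E_i\leq d_i-2\quad\text{for all }i.$$
Then $h^1(L)=\lambda(Z)$, and:
\begin{enumerate}
\item $h_-(\Gamma)\leq\lambda(Z)+1-\max z_i$.
\item Suppose two nodes are joined by a possibly empty string of curves of valence $2$, and $z_i\geq n$ at these nodes and on the string. Then $h_+(\Gamma)\leq\lambda(Z)-n$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $Y\geq0$ let $|Y|$ be the largest coefficient of $Y$. If $Y>0$, then $Y_{\mathrm{red}}\cdot E_i\leq0$ on the support of $Y$, so $\chi(Y)\geq1+\chi(Y-Y_{\mathrm{red}})$. By induction, $\chi(Y)\geq|Y|$.

Write a cycle $B$ as $Z+W-Y$, where $W,Y\geq0$ have no common component. Then
\begin{align*}
\lambda(Z)-\lambda(B)&=\chi(W)+\chi(Y)+W\cdot Y+W\cdot(L-Z)+Y\cdot(K-L+Z)\\
&\geq|W|+|Y| .
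\end{align*}
So $h^1(L)=\lambda(Z)$. By Lemma \ref{normal}, which preserves reducedness, we need only consider triples with all $c_s\geq0$. For these,
$$\lambda(Z)-\Phi(A,B,R)\geq|W|+|Y|+|A|+\sum_sc_s,\qquad m_i\geq z_i-|Y|-|A| .$$
If $M$ is reduced, this gives (1).

For (2), let $|W|<s\leq n-|Y|-|A|$. Then $\Gamma_s$ contains the two nodes and the string, and it contains no end-curve. If one of the nodes is not in $R$, then $c_s\geq1$. If both are in $R$, then either they are adjacent, or the string is an $H$ with $\gamma_H=1$; again $c_s\geq1$. Hence $\sum c_s\geq n-|Y|-|A|-|W|$.
\end{proof}

\begin{example}
The graph of \cite[Example 7.8]{wahl} is a row of three $-3$ nodes, with five arms, each consisting of two $-2$ curves. It is shown there that $h^1(L)=4$ and $h^1(S)\geq2$, and the Rational Conjecture gives $h^1(S)\leq3$. Proposition \ref{explicit} applies with $Z$ equal to $E'$ plus the three nodes, and $n=2$. So $h^1(S)=2$ for every singularity with this graph.
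\end{example}

\begin{example}\label{rooted}
Let $\Gamma$ be a tree with a root of valence at least $4$, all of whose ends are at the same distance $N$ from the root. Let $d_i=t_i$ except at the ends, where $d_i\geq2$ is arbitrary. Such a graph is rational. Let $r_k$ be the number of vertices at distance $k$ from the root, and define the height $z_i$ of a vertex as $N$ minus its distance from the root. Let $n$ be the greatest height of a node other than the root, with $n=0$ if there is none. We claim that $h^1(L)=\sum_{k=1}^N(r_k-3)$, and that the values of $h^1(S)$ are exactly
$$h^1(L)-(N-1),\ \ \dots,\ \ h^1(L)-n .$$

Put $Z=\sum z_iE_i$. Then $(L-Z)\cdot E_i$ is $2$ at the root and $0$ elsewhere, so Proposition \ref{explicit} applies. Together with Corollary \ref{ratconj} when $n=0$, it gives $h_-\leq h^1(L)-(N-1)$ and $h_+\leq h^1(L)-n$.

Write $Z=H_1+\dots+H_N$, where $H_s$ is the sum of the curves of height at least $s$. Then $H_s\cdot H_{s'}=0$ for $s\neq s'$, $\chi(H_s)=1$, and $\lambda(H_s)=r_{N-s+1}-3$. This gives the formula for $h^1(L)=\lambda(Z)$. For $n\leq k\leq N-1$, take $A=H_1+\dots+H_k$, $B=Z$, and $R$ the root alone. The support of $M$ contains no end and no other node, and each component of $\Gamma-R$ contains an end. So $c_R(M)=0$ and $\Phi=h^1(L)-k$. For $k=N-1$ the triple is reduced. Both bounds are therefore equalities, and Theorem \ref{main} proves the claim.
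\end{example}

\section{The bounds in characteristic $p$}

Now let $(V,0)$ be the spectrum of the complete local ring of a rational surface singularity, over an algebraically closed field $k$ of characteristic $p>0$. Call $p$ \emph{good} for $\Gamma$ if it divides the determinant of no connected subgraph, including $\Gamma$ itself.

\begin{theorem}\label{charp}
If $p$ is good for $\Gamma$, then
$$h_-(\Gamma)\leq h^1(S_X)\leq h_+(\Gamma)\leq h^1(-(K_X+E)).$$
\end{theorem}

\begin{proof}
Section 2 is valid over $k$, with residues taken in $k$. The proof of Proposition \ref{upper} needs in addition only that the intersection matrix of $C$ be nonsingular over $k$. Applying that proposition to $S/S^\circ$ gives the middle inequality. The last one follows from Lemma \ref{normal}, which concerns only the graph, and from $h^1(L)=\max\lambda$.

The first inequality follows from the proof of Proposition \ref{lower}, provided that the numbers $n_i$, $i\in C$, are defined and nonzero in $k$. They are defined because $p\nmid\det C$. Suppose $n_i=0$. By nonsingularity, $n$ then vanishes on each component of $C-\{i\}$ not containing $o(C)$. If $i\neq o(C)$, the equation at $i$ shows that $n$ also vanishes at the next vertex on the path to $o(C)$. Continuing, we find that $n$ vanishes at $o(C)$ and at all its neighbors. This contradicts the equation at $o(C)$.
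\end{proof}

Some condition on $p$ is necessary. For a $-4$ curve meeting four $-p$ curves, one has $h_+(\Gamma)=h^1(L)=1$, whereas $h^1(S)\geq2$ in characteristic $p$ \cite[Example 8.7]{wahl}. We do not determine the exact set of values in characteristic $p$; note that Lemma \ref{key} uses the nonvanishing of $m-1$ in the ground field.

\end{document}
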